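# Convergence of the positive Hermitian curvature flow on all complex solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every immortal left-invariant solution of the positive Hermitian curvature flow on a simply connected complex Lie group converges to a soliton. No subsequence is needed, and the rate is $O(t^{-1/2})$, which is optimal. On a nilpotent group the rescaled flow converges to an explicit expanding soliton on the associated Carnot group. On every other solvable group the unrescaled flow converges to a nontrivial steady soliton. We also classify all left-invariant expanding and steady solitons on these groups.

## 1. Introduction

Let $G$ be a simply connected complex Lie group whose Lie algebra $\mathfrak g$ has complex dimension $n$. A left-invariant Hermitian metric is a Hermitian inner product $g$ on $\mathfrak g$. For such metrics, Ustinovskiy's positive Hermitian curvature flow is [S1, §2]

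$$\partial_tg=-\Theta(g)=-g(P\cdot,\cdot),\qquad Px=\sum_{i<j}g(x,[e_i,e_j])\,[e_i,e_j],\tag{1}$$

where $(e_i)$ is a $g$-orthonormal basis.

A metric is a *soliton* if $\Theta(g)=\sigma g+\mathcal L_Zg$ for some $\sigma\in\mathbb R$ and some real holomorphic vector field $Z$. It is *expanding* if $\sigma<0$ and *steady* if $\sigma=0$. It is *algebraic* if $P-\sigma I$ is a derivation.

### 1.1 Previous results

* Ustinovskiy [U] wrote the flow as a quadratic ODE for the inverse metric. He showed that solutions are immortal exactly when $G$ is solvable. The inverse metric then grows at most exponentially, and polynomially if $G$ is nilpotent.
* Pujia [P] proved subconvergence of the rescaled flow to an algebraic soliton on 2-step nilpotent groups.
* Stanfield's main theorem [S1, Theorem 1.1] says that, for nilpotent $G$, the metrics $(1+t)^{-1}g_t$ converge to a soliton along *some* sequence of times. The limit is neither identified nor shown to be unique. He also proved that nilpotent solitons are algebraic, obtained convergence on almost-abelian groups, and classified almost-abelian solitons. He raised the general solvable case as a natural question.
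* The later work I know of concerns other settings. It treats special linear and perfect groups [S2], and 2-step nilpotent groups with complex structures that need not be bi-invariant [LG].

I know of no earlier full convergence theorem for general nilpotent groups, and of no subconvergence theorem for general solvable groups. Apart from [S1], the literature is cited from memory. The proofs below use only (1) and textbook facts.

### 1.2 New results

We say that $(G,g_t)$ *converges at rate $t^{-1/2}$* to $(G_\infty,g_\infty)$ if there are global, identity-preserving biholomorphisms $\phi_t:G_\infty\to G$ such that

$$\|\phi_t^*g_t-g_\infty\|_{C^k(\Omega)}=O(t^{-1/2})\qquad(t\to\infty)$$

for every $k$ and every compact $\Omega$. This implies Cheeger–Gromov convergence along every sequence of times, always to the same limit.

The *cometric* of $g$ is $H=\sum e_i\otimes\bar e_i\in\mathfrak g\otimes\bar{\mathfrak g}$. Define a commutative bilinear product on $\mathfrak g\otimes\bar{\mathfrak g}$ by

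$$(x\otimes\bar y)\#(z\otimes\bar w)=[x,z]\otimes\overline{[y,w]}.$$

Let $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{k+1}=[\mathfrak g,\mathfrak g^k]$. For nilpotent $\mathfrak g$, put $V_k=\mathfrak g^k/\mathfrak g^{k+1}$. Let $\operatorname{gr}\mathfrak g=\bigoplus V_k$ be the associated graded Lie algebra, and $\operatorname{gr}G$ its simply connected group.

**Theorem A.** *Let $G$ be nilpotent, let $g_t$ solve (1), and let $q$ be the quotient inner product induced by $g_0$ on $V_1$. Then $(G,(1+t)^{-1}g_t)$ converges at rate $t^{-1/2}$ to $(\operatorname{gr}G,\hat q)$. Here the $V_k$ are $\hat q$-orthogonal, $\hat q|_{V_1}=q$, and the cometrics $\hat H_k$ of the $V_k$ are determined by*

$$(k-1)\hat H_k=\tfrac12\sum_{i+j=k}\hat H_i\#\hat H_j\qquad\text{in }\operatorname{gr}\mathfrak g.\tag{2}$$

*The limit is an expanding algebraic soliton with $P|_{V_k}=(k-1)I$.*

Now let $\mathfrak g$ be solvable. By Lie's theorem it has a *triangular basis* $x_1,\dots,x_n$, meaning that each $I_i=\operatorname{span}(x_1,\dots,x_i)$ is an ideal. The *roots* $\alpha_i\in\mathfrak g^*$ are the characters of $\mathfrak g$ on the quotients $I_i/I_{i-1}$. They vanish on $[\mathfrak g,\mathfrak g]$.

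Choose a Cartan subalgebra $\mathfrak c$. Since $\mathfrak g=\mathfrak c+[\mathfrak g,\mathfrak g]$, roots are determined by their restrictions to $\mathfrak c$. They therefore index the generalized weight decomposition $\mathfrak g=\bigoplus\mathfrak g_\alpha$. Given $g_0$, define

$$R^a=\operatorname{span}\Big\{\text{iterated brackets of }y_1,\dots,y_k:\ k\ge1,\ y_j\in\mathfrak g_{\beta_j},\ \sum_j|\beta_j|_{g_0}^2\ge a\Big\}.$$

**Theorem B.** *Let $G$ be solvable and let $g_t$ solve (1). Then $(G,g_t)$ converges at rate $t^{-1/2}$ to a steady algebraic soliton on a simply connected solvable group $G_\infty$. Moreover:*

1. *The roots of the limit have the same Gram matrix as those of $(\mathfrak g,g_0)$. In particular, if $G$ is not nilpotent, then $G_\infty$ is not nilpotent and $\Theta(g_\infty)\neq0$.*
2. *For every $a$, the operator $P$ of the limit has exactly $\dim R^a$ eigenvalues $\geq a$, counted with multiplicity.*

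**Theorem C.** *On any simply connected complex Lie group, every left-invariant expanding or steady soliton is algebraic. These solitons are classified as follows.*

1. *An expanding soliton exists if and only if $\mathfrak g$ is nilpotent and $\mathfrak g\cong\operatorname{gr}\mathfrak g$. In that case, the holomorphic isometry classes of solitons with $\sigma=-1$ correspond bijectively to the $\operatorname{Aut}(\mathfrak g)$-orbits of inner products on $\mathfrak g/[\mathfrak g,\mathfrak g]$.*

2. *A metric is a steady soliton if and only if there is an orthogonal decomposition*
$$\mathfrak g=\mathfrak a\oplus\mathfrak n,\qquad \mathfrak n=\bigoplus_{\alpha\in\mathfrak a^*,\ \lambda>0}\mathfrak n_{\alpha,\lambda},\qquad [\mathfrak n_{\alpha,\lambda},\mathfrak n_{\beta,\kappa}]\subset\mathfrak n_{\alpha+\beta,\lambda+\kappa},$$
*in which $\mathfrak a$ is abelian and acts on $\mathfrak n_{\alpha,\lambda}$ by the scalar $\alpha$, and each nonzero $\mathfrak n_{\alpha,\lambda}$ is of one of two types:*

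   * *(I) $\lambda=|\alpha|^2$ and $\mathfrak n_{\alpha,\lambda}\cap[\mathfrak n,\mathfrak n]=0$. Its cometric $H_{\alpha,\lambda}$ is arbitrary.*
   * *(II) $\lambda>|\alpha|^2$ and $\mathfrak n_{\alpha,\lambda}\subset[\mathfrak n,\mathfrak n]$. Its cometric is given recursively by*
$$H_{\alpha,\lambda}=\frac{Q_{\alpha,\lambda}}{\lambda-|\alpha|^2},\qquad Q_{\alpha,\lambda}:=\tfrac12\sum_{\beta,\ 0<\kappa<\lambda}H_{\beta,\kappa}\#H_{\alpha-\beta,\lambda-\kappa}.$$

Theorems A and B cover all immortal solutions, and Section 7 shows that both rates are optimal. We do not study the finite-time singularities on non-solvable groups.

The proofs use no monotone quantity. Instead, we show that the cometric is a matrix of exponential polynomials with positive semidefinite Taylor coefficients. We then prove a matrix version of Pringsheim's theorem (Proposition 5), which rules out oscillation.

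## 2. Preliminaries

### 2.1 The cometric equation

The ideas in this subsection are due to Ustinovskiy [U]. The product $\#$ is a version of Hamilton's Lie algebra square.

Fix a basis and identify $x\otimes\bar y$ with the matrix $xy^*$. Then $g(x,y)=y^*H^{-1}x$, and covectors have inner product $\langle\xi,\eta\rangle=\xi H\eta^*$. Equation (1) becomes

$$\dot H=PH=\sum_{i<j}[e_i,e_j][e_i,e_j]^*=\tfrac12H\#H.\tag{3}$$

Writing semidefinite matrices as sums of terms $xx^*$ shows that

$$A,B\ge0\quad\Longrightarrow\quad A\#B\ge0\ \text{ and }\ \operatorname{im}(A\#B)=[\operatorname{im}A,\operatorname{im}B].\tag{4}$$

Write the Taylor series of $H$ at $0$ as $\sum_{k\ge1}A_kt^{k-1}$. By (3),

$$A_1=H(0),\qquad (k-1)A_k=\tfrac12\sum_{i+j=k}A_i\#A_j.\tag{5}$$

**Lemma 1.** *We have $A_k\ge0$ and $\operatorname{im}A_k=\mathfrak g^k$. For every $N$ and every $t\ge0$ in the interval of existence, $H(t)\ge\sum_{k\le N}A_kt^{k-1}$. If the solution is immortal, then $\mathfrak g$ is solvable.*

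*Proof.* The first statement follows from (4) and (5) by induction. By (3), (4) and Leibniz's rule, all derivatives of $H$ are semidefinite at all times. Taylor's formula then gives the inequality.

If $\mathfrak g$ is not solvable, it contains a copy of $\mathfrak{sl}_2(\mathbb C)$, with a basis satisfying $[u_1,u_2]=u_3$ cyclically. The matrix $S=\sum u_iu_i^*$ satisfies $\frac12S\#S=S$. Choose $\varepsilon>0$ with $A_1\ge\varepsilon S$. Then (5) gives $A_k\ge\varepsilon^kS$ for all $k$, so the solution cannot exist at time $1/\varepsilon$. ∎

### 2.2 Frames and convergence

We use Lauret's viewpoint of varying the bracket instead of the metric [L]. Fix a basis $x_1,\dots,x_n$ with structure constants $\mu=(c_{ij}^k)$, and write $S\cdot\mu=S\mu(S^{-1}\cdot,S^{-1}\cdot)$.

Apply Gram–Schmidt to this basis with respect to $g$. The resulting frame is given by the columns of the unique upper triangular matrix $E$ with positive diagonal such that $H=EE^*$. We call $E$ the *triangular factor* of $H$. It depends smoothly on $H>0$. The structure constants in this orthonormal frame are

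$$\mu(g)=E^{-1}\cdot\mu .$$

A basis is *adapted* to a chain of subspaces if each member of the chain is spanned by a subset of the basis. Any basis can be adapted to a given chain. To do so, include $\mathfrak g$ in the chain and replace $x_i$ by a vector of $x_i+\operatorname{span}(x_1,\dots,x_{i-1})$ lying in the smallest possible member. **This operation changes neither the Gram–Schmidt frames nor the property of being triangular.**

**Lemma 2.** *Let $g_t$ be any family of inner products. Suppose that $\mu(g_t)=\mu_\infty+O(t^{-1/2})$ for some triangular basis. Then $(G,g_t)$ converges at rate $t^{-1/2}$ to the simply connected group of $(\mathbb C^n,\mu_\infty)$ with its standard inner product.*

*Proof.* Let $\nu$ be a Lie bracket on $\mathbb C^n$ for which the standard basis $(b_i)$ is triangular. Its simply connected group $G_\nu$ is an iterated semidirect product of copies of $\mathbb C$. Hence

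$$\psi_\nu(z)=\exp(z_1b_1)\cdots\exp(z_nb_n)$$

is a biholomorphism $\mathbb C^n\to G_\nu$. It pulls the Maurer–Cartan form back to

$$\theta_\nu=\sum_i e^{-z_n\operatorname{ad}_\nu b_n}\cdots e^{-z_{i+1}\operatorname{ad}_\nu b_{i+1}}\,b_i\,dz_i,$$

and the metric back to $|\theta_\nu|^2$. The coefficients of $\theta_\nu$ are entire functions of $(z,\nu)$. The Gram–Schmidt frame identifies $(G,g_t)$ with $G_{\mu(g_t)}$, so we may take $\phi_t=\psi_{\mu(g_t)}\circ\psi_{\mu_\infty}^{-1}$. ∎

### 2.3 Solitons

**Lemma 3.** *A left-invariant metric is a soliton with constant $\sigma$ if and only if $P=\sigma I+D+D^*$ for some derivation $D$. Two left-invariant metrics on $G$ are holomorphically isometric if and only if they differ by an automorphism.*

*Proof.* A derivation generates a one-parameter group of automorphisms of $G$. Its generator is the required field $Z$.

Conversely, let $Z$ be a soliton field and $(e_i)$ a left-invariant holomorphic orthonormal frame. Write $[e_j,Z^{1,0}]=\sum_iD_{ij}e_i$, where the $D_{ij}$ are holomorphic functions. Then $\mathcal L_Zg=g((D+D^*)\cdot,\cdot)$, so $D+D^*=P-\sigma I$ is constant. Applying $\partial$ shows that $D$ is constant. By the Jacobi identity it is a derivation.

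For the second statement, note that the frame $(e_i)$ is parallel for the Chern connection. The Chern torsion is therefore minus the Lie bracket. After a left translation, a holomorphic isometry fixes the identity, and its differential there is an isometric Lie algebra isomorphism. The converse is clear. ∎

## 3. Proof of Theorem A

By Lemma 1, $H(t)=\sum A_kt^{k-1}$ is a polynomial, and it is positive definite for $t\ge0$. Choose a triangular basis adapted to the lower central series. Let $d_i$ be the largest $k$ with $x_i\in\mathfrak g^k$, and put $\Delta=\operatorname{diag}(d_i)$.

Since $c_{ij}^k=0$ unless $d_k\ge d_i+d_j$, we have

$$t^{-\Delta/2}\cdot\mu=\big(t^{(d_i+d_j-d_k)/2}c_{ij}^k\big)=\hat\mu+O(t^{-1/2}),\tag{6}$$

where $\hat\mu$ is the bracket of $\operatorname{gr}\mathfrak g$.

By Lemma 1, $A_k$ vanishes outside the block $\{d_i\geq k,\ d_j\ge k\}$ and is positive definite on that block. Therefore

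$$t^k\,t^{-\Delta/2}A_k\,t^{-\Delta/2}=\hat H_k+O(t^{-1/2}),\tag{7}$$

where $\hat H_k$ is the block $\{d_i=d_j=k\}$ of $A_k$. This is a positive definite cometric on $V_k$, and $\hat H_1$ is the cometric of $q$.

The product $\#$ is equivariant:
$$S(A\#_\mu B)S^*=(SAS^*)\#_{S\cdot\mu}(SBS^*).$$
Apply this to (5) with $S=t^{-\Delta/2}$, multiply by $t^k$, and let $t\to\infty$. By (6) and (7), we obtain (2).

Consequently $\hat H=\sum\hat H_k$ satisfies $\frac12\hat H\#_{\hat\mu}\hat H=(\Delta-I)\hat H$. By (3), the metric $\hat q$ has $P=\Delta-I$. Since $\Delta$ is a derivation of $\hat\mu$, this is an algebraic soliton with $\sigma=-1$.

The cometric of $g_t/t$ is $tH(t)$. Summing (7) shows that its triangular factor is $t^{\Delta/2}(\hat E+O(t^{-1/2}))$, where $\hat E$ is the triangular factor of $\hat H$. By (6),

$$\mu(g_t/t)=\hat E^{-1}\cdot\hat\mu+O(t^{-1/2}).$$

Replacing $g_t/t$ by $g_t/(1+t)$ multiplies these constants by $1+O(1/t)$. Lemma 2 completes the proof. ∎

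## 4. Positive exponential polynomials

An *exponential polynomial* is a finite sum $f(t)=\sum_\kappa f_\kappa(t)e^{\kappa t}$, where $\kappa\in\mathbb C$ and the $f_\kappa$ are polynomials. Its *exponents* are the $\kappa$ with $f_\kappa\ne0$. Let $\rho(f)$ be the largest modulus of an exponent, with $\rho(0)=0$.

We write $\mathcal E$ for any quantity that is $O(e^{-\varepsilon t})$ for some $\varepsilon>0$ as $t\to\infty$. The product of $\mathcal E$ with a polynomially bounded quantity is again $\mathcal E$.

**Lemma 4.** *If $\mathfrak g$ is solvable, the entries of $H(t)$ are exponential polynomials. The solution is immortal, and the inner products $\langle\alpha_i,\alpha_j\rangle$ are constant in time.*

*Proof.* The roots vanish on $\operatorname{im}\dot H=[\mathfrak g,\mathfrak g]$, so $\alpha_iH\alpha_j^*$ is constant. In a triangular basis,

$$\dot H_{ij}=\tfrac12\sum_{a,b,k,l} c_{ab}^i\,\overline{c_{kl}^j}\,H_{ak}H_{bl}.$$

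Only indices with $a,b\ge i$ and $k,l\ge j$ contribute. We also have $c_{ai}^i=\alpha_i(x_a)$ and $c_{ii}^i=0$. Collecting the terms that contain $H_{ij}$ gives

$$\dot H_{ij}=\langle\alpha_i,\alpha_j\rangle H_{ij}+\tfrac12\sum_{\substack{a+k>i+j\\ b+l>i+j}}c_{ab}^i\,\overline{c_{kl}^j}\,H_{ak}H_{bl}.\tag{8}$$

If $\dot u=\kappa u+f$ and $f$ is an exponential polynomial, then so is $u$, and

$$\rho(u)\le\max(|\kappa|,\rho(f)).\tag{9}$$

Downward induction on $i+j$ shows that each $H_{ij}$ is an exponential polynomial. Thus $H$ extends to an entire solution of (3). By Lemma 1, $H(t)\ge H(0)>0$ for $t\ge0$. ∎

We need three facts about a scalar exponential polynomial $f$.

**(a)** $\rho(f)=\limsup_m|f^{(m)}(0)|^{1/m}$.

Indeed, the map $f\mapsto\sum f^{(m)}(0)z^m$ sends $t^ke^{\kappa t}$ to $k!\,z^k(1-\kappa z)^{-k-1}$. So this series is a rational function whose finite poles are exactly the reciprocals of the nonzero exponents.

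**(b)** If $f\ne0$ and all $f^{(m)}(0)\ge0$, then $\rho(f)$ is itself an exponent.

This is clear if $\rho(f)=0$. Otherwise it follows from Pringsheim's theorem: a power series with nonnegative coefficients and radius of convergence $r\in(0,\infty)$ is singular at $z=r$.

**(c)** If $\rho(f)\le a$, then $e^{-at}f(t)=f_a(t)+\mathcal E$, and this relation may be differentiated any number of times.

Indeed, every $\kappa\neq a$ with $|\kappa|\le a$ has $\operatorname{Re}\kappa<a$.

Now let $H(t)$ be **any** matrix of exponential polynomials such that $H(0)>0$ and $H^{(m)}(0)\ge0$ for all $m$. For a covector $\xi$, put $\chi(\xi)=\rho(\xi H\xi^*)$. By (a) and the Cauchy–Schwarz inequality for each $H^{(m)}(0)$,

$$\rho(\xi H\eta^*)\le\sqrt{\chi(\xi)\chi(\eta)}.\tag{10}$$

It follows that the sets $W_a=\{0\}\cup\{\xi:\chi(\xi)<a\}$ form a chain of subspaces. Let $F^a$ be the annihilator of $W_a$.

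Take a basis $(x_i)$ adapted to the chain $(F^a)$, with dual basis $(\xi_i)$. Put $\lambda_i=\chi(\xi_i)$ and $\Lambda=\operatorname{diag}(\lambda_i)$. Then

$$W_a=\operatorname{span}\{\xi_i:\lambda_i<a\},\qquad F^a=\operatorname{span}\{x_i:\lambda_i\ge a\}.\tag{11}$$

**Proposition 5.** *Let $K(t)=e^{-t\Lambda/2}H(t)e^{-t\Lambda/2}$. There is a Hermitian matrix polynomial $p(t)$, commuting with $\Lambda$, such that:*

1. *$K=p+\mathcal E$ and $\dot K=\dot p+\mathcal E$.*
2. *There are $c>0$ and $d\geq0$ with $p(t)\ge ct^{-d}I$ for all large $t$.*
3. *For each $\delta>0$, we have $-\delta p\le\dot p\le\delta p$ for all large $t$.*

*Proof.* By (10),
$$\rho(H_{ij})\le\sqrt{\lambda_i\lambda_j}\le\tfrac12(\lambda_i+\lambda_j),$$
and the second inequality is strict if $\lambda_i\ne\lambda_j$. So (c) gives statement 1, with $p_{ij}=0$ whenever $\lambda_i\ne\lambda_j$. The polynomial $p$ is Hermitian because $K$ is.

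It suffices to prove statements 2 and 3 on a single block $\{\lambda_i=\lambda_j=\lambda\}$. Let $B(t)=\sum B_mt^m/m!$ be this block of $H$, so that $B_m\ge0$. For the rest of the proof, $p$ denotes the corresponding block, and $d$ its degree.

If $\lambda=0$, then $p=B$ has semidefinite coefficients. Hence $p\ge B_0>0$ and $0\le\dot p\le(d/t)p$, as required.

Suppose $\lambda>0$. We claim that for every $k\ge1$ and $0<\delta<1$, and all large $t$,

$$\pm p^{(k)}(t)\le\delta\,p(t)+\mathcal E\,I.\tag{12}$$

Termwise differentiation gives

$$(\partial_t-\lambda)^kB=\sum_mw(m,t)B_m\frac{t^m}{m!},$$
where
$$w(m,t)=\sum_{j=0}^k\binom kj(-\lambda)^{k-j}\frac{m(m-1)\cdots(m-j+1)}{t^j}.$$

First consider the indices with $|m/t-\lambda|\le\delta/2$. For these, $w=(m/t-\lambda)^k+O(1/t)$ uniformly, so $|w|\le\delta$ for large $t$. Since $B_m\ge0$, their total contribution lies between $-\delta B(t)$ and $\delta B(t)$.

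For the remaining indices, use the bound $|w|\,\|B_m\|\le C(1+m)^N\lambda^m$. It holds for some $C,N$ and all $t\geq1$, because the entries of $B$ have $\rho\le\lambda$. After multiplication by $e^{-\lambda t}$, the contribution of these indices has norm at most

$$C\,\mathbb E\big[(1+Y)^N\,\mathbf 1_{\{|Y-\lambda t|>\delta t/2\}}\big],$$

where $Y$ is a Poisson variable with mean $\lambda t$. The event has exponentially small probability by Chernoff's bound, and the moments of $Y$ are polynomials in $t$. By Cauchy–Schwarz, the expectation is $\mathcal E$.

Finally, (c) gives $e^{-\lambda t}B=p+\mathcal E$ and $e^{-\lambda t}(\partial_t-\lambda)^kB=p^{(k)}+\mathcal E$. This proves (12).

Now let $\xi$ be a covector of Euclidean norm one supported in the block, and put $f=\xi p\xi^*$. By (11), $\chi(\xi)=\lambda$. By (b), $f$ is therefore not the zero polynomial. Compactness of the unit sphere gives
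$$\sum_{k=0}^d|f^{(k)}(0)|\ge c_0>0$$
uniformly in $\xi$.

We have $|f|\le f+\mathcal E$, since $B\geq0$. Expanding the polynomial $f$ about $t$ and using (12) with $\delta=\frac12$, we obtain, uniformly in $\xi$,

$$c_0\le Ct^d\sum_{k=0}^d|f^{(k)}(t)|\le C't^d\big(f(t)+\mathcal E\big).$$

This proves statement 2. It also allows us to absorb the error term in (12) into $\delta p$. Taking $k=1$ proves statement 3. ∎

## 5. Proof of Theorem B

By Lemmas 1 and 4, Proposition 5 applies to the cometric $H(t)$. Choose a triangular basis adapted to $(F^a)$, and write $\mu_t=\mu(g_t)$.

**Step 1: the frame.** For large $t$, let $L(t)$ be the triangular factor of $p(t)$. By Proposition 5(2), both $L$ and $L^{-1}$ are polynomially bounded.

For real $s$, the matrix $e^{is\Lambda}Le^{-is\Lambda}$ is also a triangular factor of $p$. By uniqueness, $L$ commutes with $\Lambda$.

Gaussian elimination writes $L$ as a unipotent matrix of rational functions of $t$, times a diagonal matrix of square roots of eventually positive rational functions. Hence **the entries of $L$ and $L^{-1}$ are meromorphic functions of $t^{-1/2}$ near $0$.**

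The triangular factor of $H$ is $E=e^{t\Lambda/2}LU$, where $U$ is the triangular factor of $L^{-1}K(L^*)^{-1}=I+\mathcal E$. In particular, $U=I+\mathcal E$.

**Step 2: the operator $P$ converges.** By (3), the matrix of $P$ in the frame $E$ is $P_t=E^{-1}\dot H(E^*)^{-1}$. We have

$$e^{-t\Lambda/2}\dot He^{-t\Lambda/2}=\dot K+\tfrac12(\Lambda K+K\Lambda)=\dot p+\Lambda p+\mathcal E.$$

By Proposition 5(3), it follows that

$$P_t=\Lambda+L^{-1}\dot p\,(L^*)^{-1}+\mathcal E\longrightarrow\Lambda.\tag{13}$$

By (1), $\operatorname{tr}P_t=\sum_{i<j}\sum_k|(\mu_t)_{ij}^k|^2$. Therefore $\mu_t$ is bounded.

**Step 3: the bracket converges.** By Steps 1 and 2, the tensor

$$(LU)\cdot\mu_t=e^{-t\Lambda/2}\cdot\mu=\big(e^{t(\lambda_i+\lambda_j-\lambda_k)/2}c_{ij}^k\big)$$

is polynomially bounded. This forces $c_{ij}^k=0$ whenever $\lambda_k<\lambda_i+\lambda_j$. In other words,

$$[F^a,F^b]\subset F^{a+b}.\tag{14}$$

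Thus $e^{-t\Lambda/2}\cdot\mu=\mu'+\mathcal E$, where $\mu'$ retains only the constants with $\lambda_k=\lambda_i+\lambda_j$. Consequently

$$\mu_t=L(t)^{-1}\cdot\mu'+\mathcal E.$$

The first term on the right is meromorphic in $t^{-1/2}$, and it is bounded as $t\to\infty$. It therefore has no pole at $0$, and

$$\mu_t=\mu_\infty+O(t^{-1/2}).$$

Lemma 2 now gives convergence at rate $t^{-1/2}$.

**Step 4: the limit is a steady soliton.** The matrix $\Lambda$ is a derivation of $\mu'$ and commutes with $L$. Hence it is a derivation of each $L^{-1}\cdot\mu'$, and therefore of $\mu_\infty$. By (13), the operator $P$ of $\mu_\infty$ equals $\Lambda$. So the limit is a steady algebraic soliton.

The Gram–Schmidt frames are triangular, so

$$\langle\alpha_i,\alpha_j\rangle=\sum_a(\mu_t)_{ai}^i\,\overline{(\mu_t)_{aj}^j}.\tag{15}$$

The left side is constant by Lemma 4, and the right side converges to the Gram matrix of the roots of $\mu_\infty$. By Engel's theorem, a solvable algebra is nilpotent exactly when all its roots vanish. This proves statement 1.

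**Step 5: the spectrum.** To prove statement 2, we show that $F^a=R^a$.

Both chains equal $\mathfrak g$ at $a=0$ and satisfy the inclusion (14), so both consist of ideals. We use the following observation. If an ideal $\mathfrak i$ is spanned by part of a triangular basis, then the weights on $\mathfrak g/\mathfrak i$ are the $\alpha_i$ with $x_i\notin\mathfrak i$. Hence

$$\mathfrak g_\alpha\subset\mathfrak i\iff x_i\in\mathfrak i\text{ for every }i\text{ with }\alpha_i=\alpha.\tag{16}$$

By (15),
$$(P_t)_{ii}=\sum_{a<b}|(\mu_t)_{ab}^i|^2\ge|\alpha_i|^2.$$
Passing to the limit gives $\lambda_i\ge|\alpha_i|^2$. By (16), $\mathfrak g_\alpha\subset F^{|\alpha|^2}$ for every root $\alpha$. Then (14) gives $R^a\subset F^a$. In particular, $R^a=0$ for large $a$.

For the reverse inclusion, take instead a triangular basis adapted to $(R^a)$. The sums $\sum|\beta_j|^2$ form a closed discrete subset of $[0,\infty)$, so there are numbers $r_i\geq0$ with
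$$R^a=\operatorname{span}\{x_i:r_i\ge a\}.$$
By (16), $r_i\ge|\alpha_i|^2$, and hence $|\langle\alpha_i,\alpha_j\rangle|\le\frac12(r_i+r_j)$. Also, $c_{ab}^i\ne0$ implies $r_a+r_b\le r_i$.

Using (8), (9) and $\rho(f_1f_2)\le\rho(f_1)+\rho(f_2)$, downward induction on $i+j$ yields

$$\rho(H_{ij})\le\tfrac12(r_i+r_j).$$

Thus the $i$-th dual basis vector has $\chi\le r_i$. The annihilator of $R^a$ is therefore contained in $W_a$, which means $F^a\subset R^a$. ∎

## 6. Proof of Theorem C

Let $g$ be a soliton with $\sigma\le0$. After scaling, assume $\sigma\in\{-1,0\}$. By Lemma 3, $P=\sigma I+D+D^*$ for a derivation $D$. Substitution in (3) shows that, in a $g$-orthonormal basis, the solution is

$$H(t)=\frac{e^{s(t)D}e^{s(t)D^*}}{1-\sigma t},\qquad s(t)=\int_0^t\frac{du}{1-\sigma u}.$$

It is immortal, and each $(\mathfrak g,g_t/(1-\sigma t))$ is isometrically isomorphic to $(\mathfrak g,g)$. The brackets $\mu(g_t/(1-\sigma t))$ therefore lie in a single compact $\mathrm U(n)$-orbit. **Any limit of these brackets is thus isometrically isomorphic to $(\mathfrak g,g)$.**

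### Expanding solitons

If $\sigma=-1$, then $s(t)=\log(1+t)$, so $H$ grows at most polynomially. Lemma 1 forces $A_k=0$ for large $k$, and so $\mathfrak g$ is nilpotent. By the proof of Theorem A,
$$(\mathfrak g,g)\cong(\operatorname{gr}\mathfrak g,\hat q).$$
Thus $g$ is algebraic, and it is determined up to automorphism by its quotient inner product $q$.

Conversely, on $\operatorname{gr}\mathfrak g$ every $q$ is the quotient inner product of the soliton $\hat q$. Since the map $g\mapsto q$ is $\operatorname{Aut}(\mathfrak g)$-equivariant, Lemma 3 gives the asserted bijection.

### Steady solitons

If $\sigma=0$, then $\mathfrak g$ is solvable by Lemma 1. The soliton is isometrically isomorphic to its limit from Section 5, so $P$ is a derivation.

The operator $P\ge0$ has image $\mathfrak n=[\mathfrak g,\mathfrak g]$. Its kernel $\mathfrak a=\mathfrak n^\perp$ is a subalgebra, and it is abelian because $[\mathfrak a,\mathfrak a]\subset\mathfrak a\cap\mathfrak n=0$. The eigenspaces $\mathfrak n_\lambda$ of $P$, for $\lambda>0$, form an orthogonal $\mathfrak a$-invariant grading of $\mathfrak n$. Let $H_\lambda$ denote their cometrics.

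Choose an orthonormal basis $(a_i)$ of $\mathfrak a$. Put $T_i=\operatorname{ad}a_i$ and $\Phi(X)=\sum T_iXT_i^*$. The degree $\lambda$ part of $PH=\frac12H\#H$ is

$$(\lambda-\Phi)H_\lambda=Q_\lambda:=\tfrac12\sum_{0<\kappa<\lambda}H_\kappa\#H_{\lambda-\kappa}\ \ge0.\tag{17}$$

We construct the required decomposition by induction over the eigenvalues $\lambda$. Suppose it has been obtained below $\lambda$, and let $\mathfrak n_{\alpha,\lambda}$ be the *generalized* weight spaces of $\mathfrak a$ in $\mathfrak n_\lambda$. Then $Q_\lambda=\sum_\alpha Q_{\alpha,\lambda}$. By (4),

$$\operatorname{im}Q_{\alpha,\lambda}=\mathfrak n_{\alpha,\lambda}\cap[\mathfrak n,\mathfrak n].\tag{18}$$

This image is spanned by brackets of genuine weight vectors, so $\mathfrak a$ acts on it by the scalar $\alpha$.

For each weight $\alpha$ of $\mathfrak n_\lambda$, choose a covector $\xi\neq0$ on $\mathfrak n_\lambda$ with $\xi T_i=\alpha(a_i)\xi$ for all $i$. Evaluating (17) on $\xi$ gives $|\alpha|^2\le\lambda$.

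The only eigenvalue of $\Phi$ on $\mathfrak n_{\alpha,\lambda}\otimes\overline{\mathfrak n_{\beta,\lambda}}$ is $\langle\alpha,\beta\rangle$. If $\alpha\ne\beta$, then
$$\operatorname{Re}\langle\alpha,\beta\rangle<\tfrac12(|\alpha|^2+|\beta|^2)\le\lambda,$$
so $\lambda-\Phi$ is invertible on this block. By (17), the off-diagonal blocks of $H_\lambda$ vanish. The spaces $\mathfrak n_{\alpha,\lambda}$ are therefore orthogonal, and

$$(\lambda-\Phi)H_{\alpha,\lambda}=Q_{\alpha,\lambda}.$$

There are two cases.

* **Suppose $\lambda=|\alpha|^2$.** In an orthonormal basis of $\mathfrak n_{\alpha,\lambda}$, write $T_i=\alpha(a_i)I+N_i$ with $N_i$ nilpotent. Taking traces gives $-\sum\operatorname{tr}(N_iN_i^*)=\operatorname{tr}Q_{\alpha,\lambda}\ge0$. Hence all $N_i$ and $Q_{\alpha,\lambda}$ vanish. By (18), this is type (I).

* **Suppose $\lambda>|\alpha|^2$.** Then $\lambda-\Phi$ is invertible on this block, and $\Phi Q_{\alpha,\lambda}=|\alpha|^2Q_{\alpha,\lambda}$. Hence $H_{\alpha,\lambda}=Q_{\alpha,\lambda}/(\lambda-|\alpha|^2)$. In particular, $\operatorname{im}Q_{\alpha,\lambda}$ is all of $\mathfrak n_{\alpha,\lambda}$. So $\mathfrak a$ acts on this space by the scalar $\alpha$, and by (18) it is of type (II).

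This completes the induction.

Conversely, suppose a decomposition as in the theorem is given. Then (18) holds, and for both types $|\alpha|^2H_{\alpha,\lambda}+Q_{\alpha,\lambda}=\lambda H_{\alpha,\lambda}$. Summing gives $\frac12H\#H=\sum\lambda H_{\alpha,\lambda}$. Thus $P$ is $0$ on $\mathfrak a$ and $\lambda$ on $\mathfrak n_{\alpha,\lambda}$. This is a derivation, so the metric is a steady soliton. ∎

## 7. The rates are optimal

The Chern torsion is minus the bracket, and it depends smoothly on the 1-jet of the metric. Convergence at rate $o(t^{-1/2})$ would therefore force the $\mathrm U(n)$-orbits of the structure constants to converge at that rate. The following examples rule this out.

**Example 1 (Theorem A).** Take the five-dimensional algebra with nonzero brackets
$$[x_1,x_2]=x_4,\qquad [x_1,x_4]=[x_2,x_3]=x_5.$$
If $H(0)=I$, then
$$H(t)=\operatorname{diag}\big(1,\,1,\,1,\,1+t,\,1+2t+t^2/2\big).$$
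The orthonormal structure constants of $(1+t)^{-1}g_t$ satisfy
$$c_{12}^4=1,\qquad c_{14}^5\to\sqrt2,\qquad c_{23}^5\sim\sqrt{2/t}.$$

The second smallest singular value of the map $x\mapsto\operatorname{ad}x$ is a unitarily invariant Lipschitz function of the bracket. For large $t$ it equals $c_{23}^5$, and in the limit it vanishes. So the rate in Theorem A cannot be improved.

**Example 2 (Theorem B).** Take the Borel subalgebra $\mathfrak a\oplus\operatorname{span}(x,y,z)$ of $\mathfrak{sl}_3(\mathbb C)$. Here $[x,y]=z$, and $x,y,z$ have weights $\alpha,\beta,\alpha+\beta$. Choose any inner product on $\mathfrak a$, and let $x,y,z$ be orthonormal and orthogonal to $\mathfrak a$.

The solution is $H=H_{\mathfrak a}\oplus\operatorname{diag}(u,v,w)$, where

$$\dot u=|\alpha|^2u,\qquad \dot v=|\beta|^2v,\qquad \dot w=|\alpha+\beta|^2w+uv.$$

The only orthonormal structure constant that varies is $c=\sqrt{uv/w}$. With $\kappa=2\operatorname{Re}\langle\alpha,\beta\rangle$, it satisfies
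$$(c^{-2})'=\kappa c^{-2}+1.$$

If $\kappa<0$, then $c^2\to-\kappa$, and the limit lives on the original group. If $\kappa\ge0$, then $c\to0$, and the limit has abelian derived algebra. So, unlike in the nilpotent case, even the isomorphism type of the limit can depend on the initial metric.

When $\kappa=0$, we have $c=(1+t)^{-1/2}$. The norm of the tensor $[[\cdot,\cdot],[\cdot,\cdot]]$ is a unitarily invariant, locally Lipschitz function of the bracket. It is at least $|\alpha||\beta|(1+t)^{-1/2}$ along the flow, and it vanishes in the limit. So the rate in Theorem B cannot be improved either.
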